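\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Hardness of Approximation for Interdiction Problems on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pan and Schild gave a pseudo-polynomial time approximation scheme for maximum matching interdiction on planar graphs. They left open whether such schemes exist for budget-constrained flow improvement, shortest path interdiction, and minimum perfect matching interdiction. We show that none of the three has one unless $\mathrm{P}=\mathrm{NP}$: each is strongly NP-hard to approximate within some constant factor on planar graphs. This holds even for the $k$ most vital edges problem on undirected planar graphs with unit lengths and unit costs. The proof views a planar flow as a machine with two faulty stacks and makes that machine fault-tolerant with a hierarchy of error-correcting codes. We also show that minimum perfect matching interdiction on non-bipartite planar graphs cannot be approximated within any finite factor.
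\end{abstract}

\section{Introduction}

In an interdiction problem, a leader spends a budget on deleting edges, and a follower then optimizes over the edges that survive. Planarity often helps the leader. Maximum flow interdiction has a pseudo-polynomial algorithm on planar graphs \cite{Phillips}, and maximum matching interdiction has an approximation scheme there \cite{PS}. This paper concerns three problems for which the effect of planarity on approximation was unknown. We use the notation of Pan and Schild \cite{PS}, and all three problems have the following input.

\medskip
\textbf{Input}: A graph $G=(V,E)$, weights $w:E\to\mathbb{Z}_{\ge0}$, costs $c:E\to\mathbb{Z}_{\ge0}$, and a budget $B$.
\medskip

In the Budget-Constrained Flow Improvement Problem (BCFIP) \cite{SK}, the graph is directed, the weights are capacities, and terminals $s,t$ are given. Write $\alpha(G[I],s,t)$ for the maximum value of an $s$--$t$ flow that uses only edges of $I$.

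\medskip
\textbf{Output}: A set $I\subseteq E$ with $c(I)\le B$ for which $\alpha(G[I],s,t)$ is largest.
\medskip

In the Directed Shortest Path Edge Interdiction Problem (DSPEIP), the weights are lengths and terminals $u,v$ are given. Write $\rho(G,u,v)$ for the distance from $u$ to $v$.

\medskip
\textbf{Output}: A set $I\subseteq E$ with $c(I)\le B$ for which $\rho(G\backslash I,u,v)$ is largest.
\medskip

In the Minimum Perfect Matching Edge Interdiction Problem (MPMEIP), the graph is undirected, and we are promised that no set of cost at most $B$ destroys all perfect matchings. Write $\mu(G)$ for the least weight of a perfect matching.

\medskip
\textbf{Output}: A set $I\subseteq E$ with $c(I)\le B$ for which $\mu(G\backslash I)$ is largest.
\medskip

The three optimal values are denoted by $\alpha_B^E(G,s,t)$, $\rho_B^E(G,u,v)$, and $\mu_B^E(G)$. The first two problems also make sense on undirected graphs. Shortest path interdiction with unit costs is called the \emph{$k$ most vital edges} problem. A \emph{Pseudo-PTAS} finds, for each fixed $\epsilon>0$, a set within the budget whose value is at least $1-\epsilon$ times the optimum, in time polynomial in the size of the graph and the magnitudes of the numbers.

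\subsection{Prior work}

Several hardness of approximation results are known on general graphs. Shortest path interdiction is NP-hard to approximate within any factor below $2$ \cite{Khachiyan}, and within any constant under the Unique Games Conjecture \cite{Lee}. The most vital edges problem for assignments is NP-hard to approximate within any factor below $2$ \cite{BTV}. The cost-minimization form of BCFIP is also hard to approximate \cite{CKLN}. Deciding whether a few deletions can destroy all perfect matchings, known as matching preclusion, is NP-complete on bipartite graphs \cite{Lacroix}.

On planar graphs, Phillips \cite{Phillips} solved maximum flow interdiction in pseudo-polynomial time. Zenklusen \cite{Zenklusen} did the same for the problem of making a balanced system of supplies and demands infeasible, which includes matching preclusion on bipartite planar graphs. Pan and Schild \cite{PS} used Baker's technique \cite{Baker} to obtain their Pseudo-PTAS for maximum matching interdiction. They proved BCFIP, DSPEIP, and MPMEIP strongly NP-complete on planar graphs, and they closed their paper by noting that no Pseudo-PTAS was known for any of the three. Fluschnik et al.\ \cite{FHNN} proved NP-hardness of the closely related length-bounded cut problem on planar graphs. These planar reductions concern exact optimization and give no constant gap. We know of no earlier result that rules out an approximation scheme for any of the three problems on planar graphs.

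\subsection{Our contributions}

\begin{figure}[t]
\centering
\begin{tabular}{|l|c|c|}\hline
Problem on planar graphs & Previously & This paper\\ \hline
BCFIP & Strongly NP-complete \cite{PS} & \textbf{No Pseudo-PTAS}\\ \hline
DSPEIP & Strongly NP-complete \cite{PS} & \textbf{No Pseudo-PTAS}\\ \hline
$k$ most vital edges, undirected & NP-complete \cite{FHNN} & \textbf{No PTAS}\\ \hline
MPMEIP, bipartite & Strongly NP-complete \cite{PS} & \textbf{No Pseudo-PTAS}\\ \hline
MPMEIP & Strongly NP-complete \cite{PS} & \textbf{No finite ratio}\\ \hline
\end{tabular}
\caption{Known and new lower bounds. The new ones assume $\mathrm{P}\neq\mathrm{NP}$.}
\end{figure}

We answer the question of Pan and Schild in the negative for all three problems. There is an absolute constant $\epsilon^*>0$ for which the next three theorems hold. In each of them, a threshold $K^*>0$ is part of the input.

\begin{theorem}\label{thm:flow}
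It is strongly NP-hard to distinguish $\alpha_B^E(G,s,t)\ge K^*$ from $\alpha_B^E(G,s,t)\le(1-\epsilon^*)K^*$, even when $G$ is planar and acyclic and $s,t$ lie on the outer face. The same holds for undirected planar graphs.
\end{theorem}

\begin{theorem}\label{thm:path}
It is strongly NP-hard to distinguish $\rho_B^E(G,u,v)\ge K^*$ from $\rho_B^E(G,u,v)\le(1-\epsilon^*)K^*$ on directed planar graphs. The same holds for simple undirected planar graphs in which every length and every cost is $1$.
\end{theorem}

\begin{theorem}\label{thm:bip}
It is strongly NP-hard to distinguish $\mu_B^E(G)\ge K^*$ from $\mu_B^E(G)\le(1-\epsilon^*)K^*$ on bipartite planar graphs.
\end{theorem}

These theorems also exclude quasi-polynomial time approximation schemes, unless NP has quasi-polynomial time algorithms. Without bipartiteness, the last problem is much harder.

\begin{theorem}\label{thm:general}
It is strongly NP-complete to decide whether $\mu_B^E(G)>0$ for a planar graph $G$ with weights in $\{0,1\}$. Hence, unless $\mathrm{P}=\mathrm{NP}$, no pseudo-polynomial algorithm approximates planar MPMEIP within any finite factor.
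\end{theorem}

Our main obstacle is that planar constraint satisfaction problems have approximation schemes, so local gadgets for a planar problem do not produce a gap. We use instead the fact that the value of a flow is decided by its \emph{worst} cut. In our instances, the budget buys exactly one path of large capacity, and this path spells out a run of a nondeterministic machine. Nested arcs of small capacity above and below the path act as the cells of two stacks. An arc carries flow only if the bit popped from its cell equals the bit that was pushed. The flow lost is therefore the largest number of corrupt cells that are on the stacks \emph{at the same time}.

We then build a machine for 3SAT that cannot be fooled unless a constant fraction of its stack space is corrupt at some moment. We repeatedly halve the machine's memory by storing blocks of it on the stacks in encoded form. Each stored block also leaves a backup in a less trusted part of the memory. Changing a bit then requires corrupting its block and changing its backup while that block is stored. Changing the backup requires the same one level down, and so on. Thus $\Omega(\log n)$ of the $O(\log n)$ levels must be corrupt simultaneously.

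Several ingredients come from earlier work. Pricing edges by a left-to-right sweep, and letting edges of different sizes cross at a single vertex, are ideas of Pan and Schild \cite{PS}. So is the chain of reductions from flows to paths to matchings. Drawing two stacks in the two half-planes of a line goes back to book embeddings \cite{BK}. A hierarchy of encoded simulations is the basis of G\'acs's reliable cellular automata \cite{Gacs}, although the faults there are random and ours are adversarial. The codes we use are Spielman's \cite{Spielman}.

Section \ref{sec:prelim} states the results we rely on. Section \ref{sec:stack} proves the gap theorem for two-stack machines. Sections \ref{sec:flow}, \ref{sec:path}, \ref{sec:bip}, and \ref{sec:general} prove Theorems \ref{thm:flow}, \ref{thm:path}, \ref{thm:bip}, and \ref{thm:general}, respectively. Section \ref{sec:conclusion} lists open problems.

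\section{Preliminaries}\label{sec:prelim}

Logarithms have base $2$. In the two deletion problems, an edge of cost $B+1$ is called \emph{fixed}, since it cannot be deleted.

\subsection{Error-correcting codes}

Spielman \cite{Spielman} constructs, in polynomial time, binary codes of constant rate and constant relative distance whose encoding circuits have linear size. We use his result in the following form.

\begin{proposition}\label{prop:code}
There is an integer constant $\gamma\ge1$ with the following property. For every $m\ge1$, one can construct in time polynomial in $m$ a Boolean circuit $C_m$ with $m$ inputs and exactly $\gamma m$ gates of fan-in at most $2$, such that any two distinct inputs give different values to at least $m$ gates.
\end{proposition}

\begin{proof}
Spielman's encoder, with its input padded if necessary, has $O(m)$ gates. Its outputs on distinct inputs differ in at least $\delta m$ places for a constant $\delta>0$. Take $\lceil1/\delta\rceil$ copies on the same inputs and add dummy gates.
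\end{proof}

\subsection{Planar graphs}

Let $G$ be a connected plane digraph with $s$ and $t$ on its outer face. Add an auxiliary edge from $t$ to $s$ in that face, and take the dual. Let $u$ and $v$ be the ends of the dual of the auxiliary edge, and delete that dual edge. Every $e\in E(G)$ has a dual edge $e^*$, which we direct so that it crosses $e$ from left to right. With $u$ and $v$ named in the appropriate order, the following is standard.

\begin{proposition}[see \cite{Hassin}]\label{prop:dual}
Fix nonnegative capacities on $G$. The maximum $s$--$t$ flow equals the $u$--$v$ distance when each $e^*$ has length equal to the capacity of $e$ and also has a reverse arc of length $0$. If directions are ignored in both graphs and no reverse arcs are added, the maximum flow again equals the distance.
\end{proposition}

A \emph{two-page embedding} places the vertices of a graph on a line and draws each edge above or below the line, without crossings.

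\begin{proposition}\label{prop:vc}
Vertex cover is NP-complete on planar graphs of maximum degree $3$ \cite{GJ}. Every planar graph of maximum degree at most $4$ has a two-page embedding, which can be found in polynomial time \cite{BGR}.
\end{proposition}

\subsection{Two-stack programs}

A \emph{two-stack program} is a digraph with layers $V_0=\{s\},V_1,\dots,V_T,V_{T+1}=\{t\}$. Its vertices are \emph{states}. Its edges are \emph{transitions}, and each goes from one layer to the next. Each of $V_1,\dots,V_T$ is either idle, or is designated as a push or a pop on one of two stacks. This sequence of operations is legal, and it starts and ends with both stacks empty. Every state of a non-idle layer has a \emph{label} in $\{0,1\}$.

A \emph{cell} is a pair $(a,b)$ such that $V_a$ is a push and $V_b$ is the matching pop. It is \emph{present} at time $i$ if $a\le i<b$. Let $h(i)$ be the number of cells present at time $i$.

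A \emph{run} is an $s$--$t$ path. It \emph{corrupts} the cell $(a,b)$ if its states in $V_a$ and $V_b$ have different labels. The \emph{loss} of a run is the maximum, over all times $i$, of the number of corrupt cells present at time $i$.

\section{Hardness of approximation for two-stack programs}\label{sec:stack}

This section contains the main part of the argument.

\begin{theorem}\label{thm:stack}
There is a constant $\epsilon_0\in(0,1)$ with the following property. Given a 3-CNF formula $\varphi$, one can compute in polynomial time a two-stack program and a polynomially bounded positive integer $H\ge\max_i h(i)$ such that:
\begin{enumerate}
\item if $\varphi$ is satisfiable, some run has loss $0$;
\item if $\varphi$ is unsatisfiable, every run has loss at least $\epsilon_0H$.
\end{enumerate}
\end{theorem}

Let $q\ge1$ be the least integer such that $\varphi$ has at most $2^q$ variables. Put
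\[
R=\gamma+4,\qquad K=2^{\lceil\log(2R)\rceil},\qquad \Lambda=2^qK^{q-1},\qquad J=\log\Lambda\le q\log(2K).
\]
Here $R$ and $K$ are absolute constants, and $\Lambda$ is polynomial in the size of $\varphi$.

\subsection{Scripts}

We work with an intermediate model that has a large but unreliable memory. A \emph{script} has a finite set of bits. Each bit is either \emph{safe} or has a \emph{class} in $\{1,\dots,q\}$. The script is a sequence of instructions of the following kinds.
\begin{itemize}
\item A \emph{test} reads at most three bits and specifies a constraint on them.
\item A \emph{release} names one bit and reads nothing. It allows that bit to take a new value.
\item A \emph{push} or \emph{pop}, on one of two stacks, reads a list of at most $q$ bits.
\end{itemize}
The stack operations are legal and start and end with empty stacks. A push and its matching pop form a cell, and they read lists of equal length. A \emph{moment} is a gap between consecutive instructions. The \emph{height} of a script is the largest number of cells present at one moment.

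An \emph{execution} gives each instruction a value for each bit that it reads, so that all tests are satisfied. Different instructions may see different values of the same bit. A \emph{flip} of a bit $x$ is a pair of instructions that see different values of $x$ and have no release of $x$ between them. A cell is \emph{corrupt} if its push and its pop see different lists of values. Let $d(\tau)$ be the number of corrupt cells present at moment $\tau$.

An execution is \emph{perfect} if it has no flips and no corrupt cells. For $L\ge0$, it is \emph{$L$-bounded} if:
\begin{enumerate}
\item[(B1)] $d(\tau)\le L$ at every moment $\tau$;
\item[(B2)] no safe bit has a flip;
\item[(B3)] for every flip of a bit of class $r$, some moment $\tau$ between its two instructions has $d(\tau)\le L-r\Lambda$.
\end{enumerate}
In other words, changing a bit of class $r$ costs as much as having $r\Lambda$ further corrupt cells at the moment of the change.

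To keep our scripts small, we require a special form. For $0\le j\le J$, let
\[
m_r(j)=\frac{\Lambda}{2^jK^{r-1}}.
\]
Class $r$ is \emph{active at stage $j$} if $m_r(j)\ge2$. The active classes form an initial segment of $\{1,\dots,q\}$. All classes are active at stage $0$, and none is active at stage $J$.

In a \emph{stage-$j$ script}, the bits that are not safe form $R$ \emph{registers}. Each register has one array of $m_r(j)$ bits of class $r$ for each active class $r$, with positions numbered from $0$. The instruction sequence is divided into \emph{phases}. A phase consists only of tests, or only of releases, or is a \emph{transfer}.

A transfer consists of $\lambda$ pushes or $\lambda$ pops on one stack, where $\lambda$ is a power of two with $\Lambda/2^j\le\lambda\le\Lambda$. Its instructions are indexed by $f\in\{0,\dots,\lambda-1\}$, in increasing order for pushes and in decreasing order for pops. A transfer is associated with one register. Instruction $f$ reads position $\lfloor f\,m_r(j)/\lambda\rfloor$ of that register's class-$r$ array for each active $r$. It may also read safe bits, but it reads nothing else.

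The stacks do not change during a test phase or a release phase. Permuting the instructions of such a phase therefore does not affect whether an execution is perfect or $L$-bounded.

\subsection{Halving the memory}

\begin{lemma}\label{lem:halve}
For $j<J$, a stage-$j$ script $P$ can be transformed efficiently into a stage-$(j+1)$ script $P'$ with the following properties.
\begin{enumerate}
\item If $P$ has a perfect execution, then so does $P'$.
\item For every $L$, if $P'$ has an $L$-bounded execution, then so does $P$.
\item The number of phases grows by at most an absolute constant factor. Each phase of $P'$ is a renamed part of a phase of $P$ or has $O(\Lambda)$ instructions.
\item The height grows by at most $2R\gamma\Lambda$. The number of safe bits grows by $R$ for each class that stops being active.
\end{enumerate}
\end{lemma}

We first describe $P'$. Write $m'_r=m_r(j+1)=m_r(j)/2$. Until the last step of the construction, $P'$ has the same classes as $P$.

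\paragraph{Memory.}
Split each register of $P$ into two \emph{blocks}. One contains the first half of each of its arrays, and the other contains the second half. There are $2R$ blocks, and each has the shape of one register of $P'$.

The safe bits of $P$ remain safe bits of $P'$. The $R=\gamma+4$ registers of $P'$ are three \emph{slots}, $\gamma$ \emph{code registers}, and one \emph{backup register}. Each bit of $P$ of class $r\ge2$ is assigned its own \emph{backup bit} of class $r-1$ in the backup register. There is room for these bits because
\[
2Rm'_r\le Km'_r=m'_{r-1}.
\]
Bits of class $1$ have no backups.

\paragraph{Storing and loading.}
Suppose that a block $\beta$ is held in a slot. The \emph{code test} checks, for each class $r$, that the $\gamma$ class-$r$ arrays of the code registers hold the gate values of $C_{m'_r}$ on the class-$r$ array of the slot. It has one test per gate. The \emph{backup test} checks that each backup bit of $\beta$ equals the corresponding bit of the slot.

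To \emph{store} $\beta$ on a stack, do the following.
\begin{enumerate}
\item[(S1)] Release all bits of the code registers.
\item[(S2)] Run the code test.
\item[(S3)] Push the $\gamma$ code registers in order, each by a transfer of length $\Lambda$.
\item[(S4)] Release the backup bits of $\beta$, and then run the backup test.
\end{enumerate}
The slot is then free. When the cells of $\beta$ are at the top of a stack, we can \emph{load} $\beta$ into a free slot as follows.
\begin{enumerate}
\item[(L1)] Release all bits of the slot and of the code registers.
\item[(L2)] Run the backup test.
\item[(L3)] Run the code test.
\item[(L4)] Pop the $\gamma$ code registers in reverse order, each by a transfer of length $\Lambda$.
\end{enumerate}
To \emph{move} a block, load it and store it on the other stack. A \emph{visit} of $\beta$ extends from the start of a load of $\beta$ to the end of the next store of $\beta$.

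\paragraph{Simulation.}
The script $P'$ starts by releasing a slot and storing it, once for each block. It ends by loading each block once, which empties the stacks. In between, it simulates the phases of $P$ in order.

Cut each phase of $P$ into \emph{pieces}. In a test or release phase, group the instructions by the set of blocks that they involve. This gives at most $(2R)^3$ pieces, each involving at most three blocks. We regard $P$ as reordered so that the pieces are consecutive. Cut a transfer into the two pieces $f<\lambda/2$ and $f\ge\lambda/2$. Each of these reads from only one block. Simulate a piece as follows.
\begin{enumerate}
\item Load the blocks that it involves into distinct slots. To reach a block, first move the blocks above it. At most two slots are occupied during these moves, so a free slot exists.
\item If the piece is part of a transfer on some stack, move all stored blocks off that stack.
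\item Run a \emph{copy} of each instruction of the piece, in which every non-safe bit is replaced by the slot bit that holds it.
\item Store the loaded blocks.
\end{enumerate}
Call the cells created by copied instructions \emph{old}, and call those created by stores \emph{new}. New cells always lie above old cells, so the old cells are matched exactly as in $P$.

Finally, if a class $r$ has $m'_r=1$, declare its $R$ bits safe.

\begin{proof}[Proof of Lemma \ref{lem:halve}]
Each half of a transfer becomes a transfer of length $\lambda/2$ associated with a slot. Indeed, $f\,m_r(j)/\lambda=f\,m'_r/(\lambda/2)$, and subtracting $\lambda/2$ from $f$ subtracts $m'_r$ from this quantity. So $P'$ is a stage-$(j+1)$ script. Each piece needs only a constant number of loads and stores. At most $2R$ blocks are stored at once, each in $\gamma\Lambda$ cells. This proves parts 3 and 4.

For part 1, take a perfect execution of $P$. Each bit has one value between consecutive releases; choose it arbitrarily if the bit is not read. Give slot bits and backup bits the current values of the bits that they represent, and give the code registers the resulting gate values. A bit of $P$ is released only during a visit of its block. Hence each load sees the same values as the preceding store of that block, and the execution of $P'$ is perfect.

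We now prove part 2. Declaring bits safe only makes $L$-boundedness harder to satisfy, so we may ignore the last step of the construction. Take an $L$-bounded execution of $P'$, and give each instruction of $P$ the values seen by its copy. This is an execution of $P$. For a moment $\tau$ of $P'$, write
\[
d(\tau)=d_{\mathrm{old}}(\tau)+d_{\mathrm{new}}(\tau)
\]
according to whether the corrupt cells are old or new. Since $d_{\mathrm{old}}\le d$ and safe bits are unchanged, (B1) and (B2) hold for $P$.

Suppose that (B3) fails for a flip of a bit $x$ of class $r$ in a block $\beta$. Let the \emph{window} be the part of $P'$ from the copy of the first instruction of this flip to the copy of the second. At each moment of the window, the old cells present are those present at some moment of $P$ between the two instructions. Therefore
\begin{equation}\label{eq:window}
d_{\mathrm{old}}(\tau)>L-r\Lambda\qquad\text{for every moment $\tau$ in the window.}
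\end{equation}
By (B3) for $P'$, it follows that no bit of class $r$ has a flip with both instructions in the window.

During a visit of $\beta$, the slot bit holding $x$ is released only in (L1) and when $P$ releases $x$. The latter does not happen in the window. So, within one visit, all reads of this slot bit that lie in the window agree. The two ends of the window see different values of $x$. Hence the window contains a store of $\beta$, and the next load of $\beta$, whose code tests see different values of $x$.

Let $y\ne y'$ be the contents of the class-$r$ array of the slot during this store and this load. They are well defined because class $r$ has no flips in the window. For the same reason, the class-$r$ values pushed in (S3) are the gate values of $C_{m'_r}$ on $y$, and those popped in (L4) are its gate values on $y'$. By Proposition \ref{prop:code}, these differ in at least $m'_r$ positions. Each position is read for $\Lambda/m'_r$ cells, and each cell reads one position of class $r$. Thus
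\begin{equation}\label{eq:new}
d_{\mathrm{new}}(\tau)\ge\Lambda\qquad\text{from the end of (S3) to the start of (L4).}
\end{equation}

We claim that some moment $\tau$ in this period has $d(\tau)\le L-(r-1)\Lambda$. If $r=1$, this is (B1). If $r\ge2$, the backup tests in (S4) and (L2) see different values of the backup bit of $x$, and that bit is not released between them. This is a flip of class $r-1$, so (B3) for $P'$ provides the moment.

For this $\tau$, inequality \eqref{eq:new} gives $d_{\mathrm{old}}(\tau)\le L-r\Lambda$. This contradicts \eqref{eq:window}.
\end{proof}

\subsection{From scripts to programs}

\begin{proof}[Proof of Theorem \ref{thm:stack}]
Let $P_0$ be the stage-$0$ script with a single phase, which tests each clause of $\varphi$. Its variables lie in the class-$q$ array of the first register, which has $m_q(0)=2^q$ bits. It has no safe bits and no cells. If $\varphi$ is satisfiable, $P_0$ has a perfect execution. Otherwise every execution has a flip of class $q$, so an $L$-bounded execution exists only if $L\ge q\Lambda$.

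Apply Lemma \ref{lem:halve} $J$ times. The resulting script $P_J$ inherits both of these properties. It has $2^{O(J)}$ phases of polynomial length, so its size is polynomial. It has $Rq$ bits, all of them safe, and its height is at most $2R\gamma\Lambda J$.

We convert $P_J$ into a two-stack program. Each test or release becomes an idle layer. Each push becomes $2^q$ push layers on the same stack, indexed by the vectors $z\in\{0,1\}^q$. Each pop becomes $2^q$ pop layers, indexed by the same vectors in reverse order.

The states of a layer are the assignments to the $Rq$ bits. In a test layer, we keep only those that satisfy the test. In the layer with index $z$, the label of a state is $\langle z,y\rangle\bmod2$. Here $y$ is the list of values that the instruction reads under this assignment, padded with zeros to length $q$. Transitions join equal assignments in consecutive layers, except that a transition into a release layer may change the released bit. Join $s$ to all of the first layer and all of the last layer to $t$. Each layer has at most $2^{Rq}$ states, so the program has polynomial size. The integer
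\[
H=2^q\cdot2R\gamma\Lambda\cdot q\log(2K)
\]
bounds $h$.

A perfect execution of $P_J$ gives a run of loss $0$. Conversely, a run of loss $\ell$ gives an execution of $P_J$ with no flips. If $y\ne y'$, then $\langle z,y\rangle\not\equiv\langle z,y'\rangle\pmod2$ for exactly $2^{q-1}$ vectors $z$. So each corrupt cell of the script accounts for $2^{q-1}$ corrupt cells of the program, and the execution is $(\ell/2^{q-1})$-bounded. If $\varphi$ is unsatisfiable, we obtain
\[
\ell\ge2^{q-1}q\Lambda=\epsilon_0H,\qquad\text{where }\epsilon_0=\frac1{4R\gamma\log(2K)}.\qedhere
\]
\end{proof}

\section{Hardness of approximation for budget-constrained flow improvement on planar graphs}\label{sec:flow}

We prove Theorem \ref{thm:flow}, with $\epsilon^*=\epsilon_0/12$. Take the program and the integer $H$ from Theorem \ref{thm:stack}. We construct a plane digraph $G$ in which every edge points from left to right.

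\begin{enumerate}
\item \textbf{States.} Place the states from left to right, layer by layer, on the boundary of a horizontal strip. Layers that operate on the second stack go on the lower boundary, and all other layers go on the upper boundary. The states of a non-idle layer that share a label form a \emph{group}. In a push layer, group $0$ precedes group $1$. In a pop layer, group $1$ precedes group $0$.

\item \textbf{Transitions.} Draw each transition as two segments that meet at a new vertex in the interior of the strip, between its two layers. Choose these vertices in general position. Then there are polynomially many crossings, each interior to exactly two segments.

\item \textbf{Crossings.} Suppose that transitions $e$ and $e'$ cross. Work in a small disc around the crossing. Subdivide $e$ with vertices $x,y$, and subdivide $e'$ with vertices $a,b$ on opposite sides of $e$, so that the left-to-right order is $a,x,y,b$. Replace the edge $(a,b)$ with the four edges $(a,x)$, $(x,b)$, $(a,y)$, and $(y,b)$, as in Figure \ref{fig:cross}.

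These four edges have \emph{width} $1$ and belong to $e'$. Every other part of a transition has width $2$. We call all of these edges \emph{main edges}.

\item \textbf{Tracks.} For each cell and each label, take the two groups with that label in the cell's push and pop layers. If both are nonempty, join all of their states from left to right by a directed path, called a \emph{track}. Edges inside a group run along the boundary of the strip. The one edge between the two groups is an \emph{arc} drawn outside the strip.

\item \textbf{Capacities.} A main edge that belongs to a transition from $V_i$ to $V_{i+1}$ has capacity equal to its width times $6H-h(i)$. Every track edge has capacity $2$.

\item \textbf{Costs.} Number the vertices $1,\dots,N$ from left to right, breaking ties arbitrarily. A main edge from vertex $p$ to vertex $p'$ costs its width times $p'-p$. Track edges cost $0$. The budget is $B=2(N-1)$.
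\end{enumerate}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,draw,inner sep=1.5pt}]
\node[v] (a) at (-1.6,1.2) {$a$};
\node[v] (x) at (-0.7,0) {$x$};
\node[v] (y) at (0.7,0) {$y$};
\node[v] (b) at (1.6,-1.2) {$b$};
\draw[->,very thick] (-3.2,0) node[left] {$e$} -- (x);
\draw[->,very thick] (x) -- (y);
\draw[->,very thick] (y) -- (3.2,0);
\draw[->,very thick] (-2.6,1.95) node[left] {$e'$} -- (a);
\draw[->,very thick] (b) -- (2.6,-1.95);
\draw[->] (a) -- (x); \draw[->] (a) -- (y);
\draw[->] (x) -- (b); \draw[->] (y) -- (b);
\end{tikzpicture}
\caption{Removing a crossing. Thick edges have width $2$ and thin edges have width $1$.}\label{fig:cross}
\end{figure}

Two cells of the same stack are nested or disjoint, and the two arcs of one cell are nested by the order of the groups. So $G$ is planar. It is acyclic, $s$ and $t$ lie on its outer face, and all of its numbers are polynomially bounded.

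\begin{proposition}\label{prop:yes}
If some run has loss $0$, then $\alpha_B^E(G,s,t)\ge12H$.
\end{proposition}

\begin{proof}
Let $I$ consist of all track edges and all main edges that belong to transitions of the run. For each $p<N$, the main edges of $I$ leaving $\{1,\dots,p\}$ have total width $2$. Thus $c(I)=B$.

Saturate the main edges of $I$. For each cell, the run's push state and pop state have the same label, so they lie on a common track. Send $2$ units along it from the first to the second. The transition from $V_i$ carries $12H-2h(i)$ units. This amount falls by $2$ at each push and rises by $2$ at each pop, so flow is conserved. Its value is $12H-2h(0)=12H$.
\end{proof}

The next two propositions allow flow to use edges in either direction. They therefore apply to both the directed and the undirected problem.

\begin{proposition}\label{prop:run}
Suppose that $c(I)\le B$ and that $G[I]$ has an $s$--$t$ flow of value greater than $10H$. Then the main edges of $I$ are exactly those that belong to the transitions of one run.
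\end{proposition}

\begin{proof}
For $p<N$, let $W_p$ be the total width of the main edges of $I$ leaving $\{1,\dots,p\}$. Let $V_i$ be the last layer with a state in this set. Each track crosses this cut at most once, and it does so only if its cell $(a,b)$ has $a\le i\le b$. There are at most $\max\{h(i-1),h(i)\}\le H$ such cells, where $h(-1)=0$. Each has at most two tracks. So the cut has capacity at most $6HW_p+4H$ in $G[I]$, and hence $W_p\ge2$.

Since $\sum_{p<N}W_p=c(I)\le2(N-1)$, every $W_p$ equals $2$. Comparing $W_{p-1}$ with $W_p$ shows that, at each vertex other than $s$ and $t$, the main edges of $I$ have equal incoming and outgoing width.

Consider a crossing. Each of $x$ and $y$ has one incoming and one outgoing edge of width $2$, and one incoming and one outgoing edge of width $1$. Equality of widths at such a vertex forces $I$ to contain both or neither of its edges of width $2$, and both or neither of its edges of width $1$. At $a$, it forces $I$ to contain all three incident edges or none of them, and the same is true at $b$. At a vertex added in step 2, $I$ contains both incident edges or neither.

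It follows that $I$ contains either all or none of the edges of each transition. Exactly one transition leaving $s$ is in $I$, because $W_1=2$. At every other state except $t$, equally many transitions of $I$ enter and leave. These transitions therefore form one run.
\end{proof}

\begin{proposition}\label{prop:no}
If every run has loss at least $\epsilon_0H$ and $c(I)\le B$, then every $s$--$t$ flow in $G[I]$ has value at most $(12-2\epsilon_0)H$.
\end{proposition}

\begin{proof}
Since $\epsilon_0<1$, we may assume that the value exceeds $10H$. Take the run given by Proposition \ref{prop:run}. Choose a time $i$ at which $\ell\ge\epsilon_0H$ of its corrupt cells are present. Consider the cut formed by all vertices up to the last state of $V_i$. The main edges of $I$ in this cut have total capacity $12H-2h(i)$. The other edges in the cut are arcs of cells present at time $i$.

Suppose that a group does not contain a state of the run. Then it meets no main edge of $I$, so its arc is the only edge that can connect it to the rest of $G[I]$. The net flow on that arc is therefore $0$. Consequently, the arcs of a corrupt cell carry no net flow, and the arcs of any other cell carry at most $2$ units in total. The value of the flow is at most
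\[
12H-2h(i)+2(h(i)-\ell)\le(12-2\epsilon_0)H.\qedhere
\]
\end{proof}

Theorem \ref{thm:flow} follows from Theorem \ref{thm:stack} and Propositions \ref{prop:yes} and \ref{prop:no}, with $K^*=12H$.

\section{Hardness of approximation for shortest path interdiction on planar graphs}\label{sec:path}

We dualize the instance of Section \ref{sec:flow}, following \cite{Phillips,PS}.

\begin{proof}[Proof of Theorem \ref{thm:path}]
Replace $G$ with the connected component of $s$. If this component misses $t$, then $\varphi$ is unsatisfiable and we output a trivial no-instance. Form the dual as in Proposition \ref{prop:dual}, and discard loops. Replace each dual edge $e^*$ with three edges:
\begin{enumerate}
\item an edge in the direction of $e^*$, with length $0$ and cost $c(e)$;
\item a fixed edge in the same direction, with length $w(e)$;
\item a fixed edge in the opposite direction, with length $0$.
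\end{enumerate}
Keep the budget $B$. The affordable deletion sets consist of edges of the first type, and they correspond to the sets $I\subseteq E(G)$ with $c(I)\le B$. After such a deletion, moving along $e^*$ has length $w(e)$ if $e\in I$ and length $0$ otherwise. By Proposition \ref{prop:dual}, the $u$--$v$ distance is $\alpha(G[I],s,t)$. This proves the directed case. Note that fixed edges always connect $u$ to $v$.

For the undirected case, omit the edges of the third type and ignore directions. The distance now equals the undirected maximum flow. So the optimum is at least $12H$ if $\varphi$ is satisfiable, and at most $(12-2\epsilon_0)H$ otherwise.

It remains to make all lengths and costs equal to $1$. Let $n^*$ be the number of vertices of this undirected instance, and let $Q=\lceil2n^*/\epsilon_0\rceil$. Replace each edge of length $w$ and cost $c$ with $c$ internally disjoint paths of $Qw+2$ edges each. The new graph is simple and planar, and it has polynomial size.

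With $B$ unit deletions, one can cut all the paths of a set of original edges exactly when that set has cost at most $B$. If the original distance after deleting that set is $D$, the new distance lies between $QD$ and $QD+2n^*$. Hence the new optimum is at least $12QH$ in the satisfiable case and at most $(12-\epsilon_0)QH$ otherwise.
\end{proof}

\section{Hardness of approximation for minimum perfect matching interdiction on planar bipartite graphs}\label{sec:bip}

We combine the degree reduction of \cite{PS} with the classical splitting of vertices \cite{HM}.

\begin{proof}[Proof of Theorem \ref{thm:bip}]
Start from the directed instance of Section \ref{sec:path}. Attach a new source $u'$ by an edge $(u',u)$ and a new sink $v'$ by an edge $(v,v')$. Replace each vertex of degree greater than $3$ with a directed cycle that has one vertex for each incident edge, in their cyclic order. All added edges are fixed and have length $0$. The graph remains planar, and the distance after any affordable deletion is unchanged.

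Every vertex now has degree at most $3$, so its incoming edges are consecutive in the embedding. Split each vertex $x\notin\{u',v'\}$ into $x^-$, which receives the incoming edges, and $x^+$, which receives the outgoing edges. Join $x^-$ and $x^+$ by a fixed edge of weight $0$. Put $u'$ on the plus side and $v'$ on the minus side, and ignore directions. The result is planar and bipartite.

A path from $u'$ to $v'$ extends to a perfect matching of the same weight, by adding $\{x^-,x^+\}$ for each vertex $x$ off the path. Conversely, the directed edges represented in a perfect matching form a path from $u'$ to $v'$ together with disjoint cycles. Since lengths are nonnegative, the least weight of a perfect matching equals the distance, after any affordable deletion. A path of fixed edges exists, so the promise of MPMEIP holds.
\end{proof}

\section{Inapproximability of minimum perfect matching interdiction on planar graphs}\label{sec:general}

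This section is independent of the previous four. Let $X$ be a planar graph of maximum degree $3$. By Proposition \ref{prop:vc}, we may take a two-page embedding of $X$, with vertices $1,\dots,n$ in order along the line.

Form a graph $X'$ with three \emph{rows} of vertices $x_i$, $y_i$, and $z_i$, for $1\le i\le n$. Include the edges $\{x_i,y_i\}$ and $\{y_i,z_i\}$. For each edge $\{i,j\}$ of $X$, include $\{x_i,x_j\}$ if it is drawn above the line, and $\{z_i,z_j\}$ otherwise.

The vertex cover number of $X'$ is that of $X$ plus $n$. Indeed, a cover of $X$ gives a cover of $X'$ by taking $x_i,z_i$ for its members and $y_i$ for all other $i$. Conversely, a cover of $X'$ meets every triple $\{x_i,y_i,z_i\}$. If it contains $x_i$ or $z_i$, it meets that triple at least twice. So the indices of the triples met at least twice cover $X$.

Now construct a plane graph $G_0$.
\begin{enumerate}
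\item Replace each vertex $p$ of $X'$ with a \emph{pentagon}, the cycle $p^1p^2p^3p^4p^5$. Draw $p^2$ at the top, $p^3$ at the left, $p^4$ at the bottom, and $p^1,p^5$ at the right. Arrange the pentagons in three rows, with $x$ above $y$ above $z$.
\item Represent the edges of $X'$ by the \emph{links} $\{x_i^4,y_i^2\}$, $\{y_i^4,z_i^2\}$, $\{x_i^2,x_j^2\}$, and $\{z_i^4,z_j^4\}$, respectively. Draw links of the last two kinds above and below the three rows, as in the embedding of $X$.
\item For each row $p\in\{x,y,z\}$ and each $i<n$, add a \emph{connector} $g_{p,i}$ adjacent to $p_i^1$, $p_{i+1}^3$, and $y_{i+1}^3$. The last two neighbors coincide when $p=y$. Add one more connector $g_0$, adjacent to $x_1^3$, $y_1^3$, and $z_1^3$.
\end{enumerate}
The connectors lie between the columns or to the left of them, and their edges cause no crossings. There are $3n$ pentagons and $3n-2$ connectors. For $U\subseteq V(X')$, let $I_U=\{\{p^1,p^5\}:p\in U\}$.

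\begin{proposition}\label{prop:connectors}
Let $p,p'$ be vertices of $X'$ that lie in different rows, or both in row $x$, or both in row $z$. Then $G_0\backslash I_{V(X')}$ has a matching that covers exactly the vertices outside the pentagons of $p$ and $p'$.
\end{proposition}

\begin{proof}
We first assign the connectors to distinct adjacent pentagons other than those of $p$ and $p'$. The $n-1$ connectors of a row can be assigned to all pentagons of that row except any chosen one. If $p$ and $p'$ lie in different rows, do this in both of their rows. In the third row, assign $g_0$ to the first pentagon and the row's connectors to the rest.

If $p=x_i$ and $p'=x_j$ with $i<j$, assign $g_{x,i}$ to $y_{i+1}$. For $k\ne i$, assign $g_{x,k}$ to $x_k$ if $k<j$, and to $x_{k+1}$ otherwise. The connectors of row $y$ cover the rest of that row. Cover row $z$ with $g_0$ and its own connectors. The case of row $z$ is symmetric.

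Each connector meets its pentagon at a vertex with an odd superscript. Removing such a vertex from a path of five vertices leaves a graph with a perfect matching. This completes the matching without using any edge of $I_{V(X')}$.
\end{proof}

\begin{lemma}\label{lem:preclude}
The graph $G_0\backslash I_U$ has no perfect matching if and only if $U$ is a vertex cover of $X'$.
\end{lemma}

\begin{proof}
Suppose that an edge $\{p,p'\}$ of $X'$ is not covered by $U$. Take its link and the matching of Proposition \ref{prop:connectors}. The pentagons of $p$ and $p'$ are intact, so the four remaining vertices of each can be matched. This gives a perfect matching.

Suppose instead that $U$ is a cover. Remove all connectors, and remove $p^2$ and $p^4$ for every $p\in U$. We have removed $3n-2+2|U|$ vertices, including an endpoint of every link. What remains of $G_0\backslash I_U$ is a pentagon for each $p\notin U$ and three isolated vertices for each $p\in U$. These are $3n+2|U|$ components of odd order, which is more than the number of removed vertices. So there is no perfect matching.
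\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Obtain $G$ from $G_0$ by adding the edge $\{x_n^5,y_n^1\}$, which preserves planarity. Give this edge weight $1$ and all other edges weight $0$. To decide whether $X$ has a vertex cover of size $k$, set $B=n+k$. Give the edges of $I_{V(X')}$ cost $1$, and make all other edges fixed.

The added edge, the matching of Proposition \ref{prop:connectors} for $x_n$ and $y_n$, and two more edges in each of their pentagons form a perfect matching of fixed edges. So the promise holds. By Lemma \ref{lem:preclude}, $\mu_B^E(G)=1$ if $X$ has a vertex cover of size at most $k$, and $\mu_B^E(G)=0$ otherwise. The problem lies in NP because $\mu$ can be computed in polynomial time.
\end{proof}

Lemma \ref{lem:preclude} also shows that weighted matching preclusion is strongly NP-complete on planar graphs, in contrast with the bipartite planar case \cite{Zenklusen}.

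\section{Conclusion and open problems}\label{sec:conclusion}

Unless $\mathrm{P}=\mathrm{NP}$, maximum matching interdiction is the only one of the four problems studied by Pan and Schild that has a Pseudo-PTAS on planar graphs. Our gap for the other three comes from Theorem \ref{thm:stack}. That theorem may be useful for other planar problems whose objective is a minimum or maximum over cuts.

The constant $\epsilon^*$ is small, and we have not tried to optimize it. We do not know whether planar BCFIP, planar shortest path interdiction, or bipartite planar MPMEIP has a constant-factor approximation.

Our reductions also depend on the budget being respected exactly, as the problem definitions require. It remains open whether these problems have approximation schemes on planar graphs when the budget may be exceeded by a factor of $1+\epsilon$.

\end{document}
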